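\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Surgery along Brunnian links]{A short proof of Meilhan's theorem on surgery along Brunnian links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$3$--manifolds, finite type invariants, Brunnian links, claspers}

\begin{document}

\begin{abstract}
Meilhan showed that, for $n\ge 3$, surgery with coefficients $1/m_i$ along an $(n+1)$--component Brunnian link preserves the $Y_{2n-2}$--equivalence class of a compact connected oriented $3$--manifold. We give a short proof by induction on $n$, using claspers with null-homotopic leaves. Each new component raises the degree by one through edge slides, and by one more for a reason of parity.
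\end{abstract}

\maketitle

\section{Introduction}

Finite type invariants of integral homology spheres go back to Ohtsuki \cite{O1}. Their counterpart for arbitrary compact oriented $3$--manifolds, due to Goussarov and Habiro \cite{GGP,Go,H1}, is built on surgery along embedded graphs called \emph{claspers}. Connected claspers with $k$ nodes generate the \emph{$Y_k$--equivalence}, and a finite type invariant of degree $<k$ is constant on each $Y_k$--equivalence class.

A link is \emph{Brunnian} when the deletion of any component leaves a trivial link, that is, a link whose components bound disjoint disks. For such a link $L$ in a $3$--manifold $M$ and a sequence of integers $m=(m_i)$, write $M_{(L,m)}$ for the result of surgery with coefficient $1/m_i$ on the $i$th component, for every $i$. Our purpose is to give a short proof of the main theorem of \cite{Me}.

\begin{thm}[{Meilhan \cite[Theorem 1.1]{Me}}]\label{main}
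Suppose that $M$ is a compact connected oriented $3$--manifold, that $L\subset M$ is a Brunnian link with $n+1$ components, and that $m\in\mathbf{Z}^{n+1}$.

If $n=2$, then $M_{(L,m)}$ is $Y_1$--equivalent to $M$.

If $n\ge3$, then $M_{(L,m)}$ is $Y_{2n-2}$--equivalent to $M$, so all finite type invariants of degree $<2n-2$ agree on these two manifolds.
\end{thm}

The proof in \cite{Me} starts from the description of Brunnian links by claspers due to Habiro \cite{H2} and to Miyazawa and Yasuhara \cite{MY}. This presents $M_{(L,m)}$ by trees of degree $n-1$, and the difficulty is to double the degree. That is achieved by a theorem on trees with several special leaves, which rests on an IHX relation with remainder, a reduction to linear trees, a cutting lemma and computations with boxes in degree two.

We use none of these tools. We need only four standard rules of clasper calculus, whose error terms we never have to identify, and we need the result of \cite{H2,MY} only for three components.

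The point is to prove more: the trees relating $M$ to $M_{(L,m)}$ can be chosen with null-homotopic leaves. Let $O$ be a component of $L$. The other components form a Brunnian link in the exterior of $O$, so by induction their effect is that of trees of degree $2n-4$ whose leaves are null-homotopic in this exterior. To first order, such trees can be pushed off the disk bounded by $O$. The surgery coefficient of $O$ is therefore irrelevant modulo degree $2n-3$, and we may delete $O$, which trivializes $L$. Finally, null-homotopic leaves contribute only in pairs, and a tree of degree $2n-3$ has an odd number of leaves. This gives degree $2n-2$.

Several ingredients are borrowed. Passing to the exterior of one component and pushing edges off its disk is Habiro's induction in \cite[Theorem 6]{H2}. Claspers with null-homotopic leaves were studied by Garoufalidis and Levine \cite{GL}, and a related null move by Garoufalidis and Rozansky \cite{GR}. Pairing the leaves is the usual reason for the vanishing of odd degrees, both for homology spheres \cite{GGP,H1,O2} and for null filtrations (see for instance \cite{Mo}). What we add is the observation that, in this setting, Habiro's induction gains two degrees at each step. The further results of \cite{Me}, on link-homotopy and on Goussarov--Vassiliev invariants, are not treated here.

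Section \ref{claspers} states the facts that we quote. In Section \ref{null} we introduce null equivalence and establish the two gains of degree. Theorem \ref{main} is proved in Section \ref{brunnian}.

\section{Claspers}\label{claspers}

By a $3$--manifold we mean a compact connected oriented one, possibly with boundary. Surgeries take place in the interior. Diffeomorphisms preserve the orientation and are the identity on the boundary.

\subsection{Claspers in $3$--manifolds}\label{basic}

A \emph{$Y_k$--tree}, or tree of \emph{degree} $k\ge1$, is an embedded surface made of $k$ disks (\emph{nodes}) and $k+2$ annuli (\emph{leaves}), joined by bands (\emph{edges}) in the pattern of a unitrivalent tree. We view the leaves as framed knots. A \emph{forest} is a finite, possibly empty, disjoint union of trees. It is a \emph{$Y_k$--forest} if all its trees have degree $k$. Surgery on $M$ along a forest $F$ gives a manifold $M_F$ \cite{H1}, and surgeries along $Y_k$--trees generate, with diffeomorphisms, the $Y_k$--equivalence $\sim_k$.

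The following properties are standard \cite{H1,Ma}. A regular neighborhood $N$ of a tree $T$ is a handlebody, and so is $N_T$. The relation $\sim_l$ implies $\sim_k$ for $l\ge k$. If $M'\sim_k M$, then $M'\cong M_F$ for some $Y_k$--forest $F$.

\begin{lem}\label{rules}
Let $T$ be a $Y_k$--tree in a $3$--manifold $M$.
\begin{enumerate}
\item \emph{(Sliding an edge.)} If $T'$ is obtained by band summing an edge of $T$ with a framed knot $K$ disjoint from $T$, then $M_{T'}\sim_{k+1}M_T$.
\item \emph{(Crossing two trees.)} If $S$ is a $Y_l$--tree disjoint from $T$, then a crossing change between $S$ and $T$ preserves the $\sim_{k+l}$ class of $M_{S\cup T}$.
\item \emph{(Splitting a leaf.)} If a leaf $f$ is the band sum of framed knots $f_1$ and $f_2$, along a band missing the rest of $T$, then $M_T\sim_{k+1}M_{T_1\cup T_2}$. Here $T_i$ is a copy of $T$ with $f$ replaced by $f_i$, and the two copies are pushed apart.
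\item \emph{(Deleting a tree.)} Suppose that a leaf bounds a disk whose interior misses $T$. If its framing is $0$, then $M_T\cong M$. If its framing is $\pm1$ and $k\ge2$, then $M_T\sim_{k+1}M$.
\end{enumerate}
\end{lem}

These rules come from \cite{GGP,H1} and \cite[Appendix E]{O2}. They are collected in \cite[Lemmas A.1, A.2, A.3 and A.5]{MM}; see also \cite{Ma}. The framing $-1$ in (4) is the classical rule for one special leaf \cite[Lemma E.21]{O2}, which \cite{Me} also takes from the literature. As noted there, the framing $+1$ follows by splitting a $0$--framed leaf into leaves with framings $+1$ and $-1$.

\subsection{Claspers for three-component links}

Let $U=U_1\cup U_2\cup U_3$ be a link in $M$. Call a $Y_1$--forest $Q$ in its exterior \emph{Borromean} if the three leaves of each tree are small $0$--framed meridians of $U_1$, $U_2$ and $U_3$ respectively. The trees, with their meridian disks, lie in disjoint balls, and there is a diffeomorphism $M_Q\cong M$ which is the identity outside these balls. It carries $U$ to a link $U_Q$, and preserves preferred longitudes when $U$ is trivial.

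\begin{lem}[{\cite[Theorem 6 and Lemma 7]{H2}, for three components}]\label{delta}
Every $3$--component Brunnian link $L$ in $M$ is isotopic to $U_Q$ for a trivial link $U$ and a Borromean forest $Q$.
\end{lem}

In classical terms, $L$ is undone by $\Delta$--moves that involve all three components.

\section{Surgery along $Y_k$--trees with null leaves}\label{null}

Surgery changes the fundamental group. To keep track of null-homotopic leaves, we carry along a homomorphism to the original group.

\subsection{Null equivalence}

\begin{defi}
A \emph{marking} of a $3$--manifold $X$ is a homomorphism from $\pi_1X$ to a fixed group, taken up to conjugation. A knot, tree or handlebody in $X$ is \emph{null} if the marking kills every loop in it. A forest is null if its trees are, or equivalently if its leaves are.
\end{defi}

Let $V\subset X$ be a null handlebody and let $W$ be a $3$--manifold with $\partial W=\partial V$. By van Kampen's theorem,
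$$X[W]=(X\setminus\operatorname{int}V)\cup W$$
has a unique marking which agrees with that of $X$ outside $V$ and is trivial on $W$. In particular, surgery along a null tree or a null knot, and connected sum with a closed manifold, produce marked manifolds. Between marked manifolds, $\cong$ will denote a diffeomorphism preserving the markings. Let $\approx_k$ be the equivalence relation generated by $\cong$ and by surgeries along null $Y_k$--trees. It implies $\sim_k$. Since every tree inside the inserted piece is null, we have
\begin{equation}\label{local}
W\cong W'\ \Rightarrow\ X[W]\cong X[W'],\qquad
W\sim_k W'\ \Rightarrow\ X[W]\approx_k X[W'].
\end{equation}

\begin{lem}\label{transfer}
Let $X$ be a marked $3$--manifold.
\begin{enumerate}
\item The relation $\approx_l$ implies $\approx_k$ for $l\ge k$.
\item If $P\subset X$ is a null forest and $X'\approx_kX_P$, then $X'\cong X_{P\cup F}$ for a null $Y_k$--forest $F\subset X$ disjoint from $P$.
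\item Lemma \ref{rules} holds for null trees in $X$ with $\approx$ in place of $\sim$, provided that $K$, $f_1$ and $f_2$ are null.
\end{enumerate}
\end{lem}

\begin{proof}
Applying \eqref{local} to a regular neighborhood of a null tree gives (1). It also shows that surgery along a null $Y_k$--tree can be undone by surgery along a null $Y_k$--forest. In (2), then, $X'$ is reached from $X_P$ by a sequence of surgeries along null $Y_k$--trees. By general position, each tree can be isotoped off the handlebodies glued in earlier, and it is then a null tree in $X$.

For (3), let $V$ be a regular neighborhood of the union of $T$ with, respectively, the knot $K$ and its band, the tree $S$ and a short arc at the crossing, the band of the splitting, or the disk. In each case $V$ is a null handlebody. Apply Lemma \ref{rules} in $V$, and then \eqref{local}.
\end{proof}

From now on we use Lemma \ref{rules} in this form.

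\begin{rem}\label{free}
Let $F\subset X$ be a null $Y_k$--forest. By Lemma \ref{rules}\,(2), the $\approx_{k+1}$ class of $X_F$ does not change when distinct trees pass through each other. So each tree can be isotoped, or modified by Lemma \ref{rules}, as though the others were absent. Nor does the class change when an edge passes through an edge or a leaf, since this is a slide along a small meridian.
\end{rem}

The manifolds called $M$ and $E$ below are marked by the identity of their fundamental groups, so that in them null means null-homotopic. If $U\subset M$ is a trivial link, twisting along its disks gives a diffeomorphism
\begin{equation}\label{twist}
M_{(U,m)}\cong M.
\end{equation}
It is the identity outside disjoint balls around the disks, so it preserves the markings by \eqref{local}.

Now let $O\subset M$ be an unknot with exterior $E$, and let $X$ be obtained from $E$ by replacing null handlebodies. For $q\in\mathbf{Z}$, write $X(q)$ for the Dehn filling of $X$ with slope $1/q$ on the torus around $O$. Thus $E(q)=M_{(O,q)}$ and $E(0)=M$. The homomorphism $\pi_1E\to\pi_1M$ kills this torus, so composing with it gives a marking of $X(q)$ with values in $\pi_1M$. Null trees remain null, whence
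\begin{equation}\label{fill}
X\approx_kX'\ \Rightarrow\ X(q)\approx_kX'(q).
\end{equation}

\subsection{Statement of the result}

Each part of the next proposition gains one degree.

\begin{prop}\label{gain}
Let $M$ be a $3$--manifold and let $k\ge2$.
\begin{enumerate}
\item If $k$ is odd and $X\approx_kM$, then $X\approx_{k+1}M$.
\item Let $E$ be the exterior of an unknot $O\subset M$, and let $F\subset E$ be a $Y_k$--forest whose leaves are null-homotopic in $E$. Then the $\approx_{k+1}$ class of $E_F(q)$ does not depend on $q\in\mathbf{Z}$.
\end{enumerate}
\end{prop}

Both parts follow from a single lemma.

\subsection{The pairing lemma}

Call a forest \emph{paired} if the leaves of each tree are grouped in pairs, each pair is a Hopf link in a ball, and all these balls are disjoint.

\begin{lem}\label{pair}
Let $k\ge2$. For every null $Y_k$--forest $F\subset M$, there is a paired $Y_k$--forest $G\subset M$ with $M_F\approx_{k+1}M_G$.
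\end{lem}

\begin{proof}
By Remark \ref{free} we may treat one tree $T$ at a time, and we may pass its edges through its leaves whenever they are in the way.

Being null-homotopic, the leaves of $T$ are obtained from a $0$--framed trivial link by crossing changes and changes of framing. A crossing change amounts to band summing two strands with the two components of a small $0$--framed Hopf link. A unit change of framing amounts to band summing with a small $(\pm1)$--framed unknot. By general position, these sums can all be made at once, along disjoint bands. So there is a framed link $C$ such that
\begin{itemize}
\item $C$ consists of $0$--framed Hopf links and of unknots with framing $0$ or $\pm1$, lying in disjoint balls;
\item each leaf of $T$ is an iterated band sum of components of $C$, every component being used exactly once.
\end{itemize}

If there is a band, split the corresponding leaf along it by Lemma \ref{rules}\,(3). Both halves are band sums of unknots, hence null. Each of the two resulting trees has a description of the same kind, with a sublink of $C$ and fewer bands. We are thus reduced to trees whose leaves are the components of $C$.

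If some leaf is alone in its ball, it has framing $0$ or $\pm1$ and bounds a disk which can be cleared of edges. Lemma \ref{rules}\,(4) then deletes the tree. Every other tree is paired, and an isotopy of each makes the balls of different trees disjoint.
\end{proof}

\subsection{Proof of Proposition \ref{gain}}

(1) By Lemmas \ref{transfer}\,(2) and \ref{pair}, we have $X\approx_{k+1}M_G$ for a paired $Y_k$--forest $G$. A $Y_k$--tree has $k+2$ leaves, and this number is odd. Hence $G$ is empty.

(2) Lemma \ref{pair}, applied in $E$, gives $E_F\approx_{k+1}E_G$ with $G$ paired. Let $D$ be a disk bounded by $O$. Shrinking the balls that contain the leaves by an isotopy of $E$, we may assume that $D$ meets $G$ only in edges, transversely. Remove these intersections by passing the edges through $O$, and call the resulting forest $G_0$. Each passage is a slide along a meridian of $O$, and this meridian is null in $E(q)$. So \eqref{fill}, Lemma \ref{rules}\,(1) and \eqref{twist} give, in turn,
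$$E_F(q)\approx_{k+1}E_G(q)\approx_{k+1}E_{G_0}(q)\cong M_{G_0}.$$
The last manifold does not depend on $q$. \qed

\section{$Y_k$--equivalence and surgery along Brunnian links}\label{brunnian}

The components of our Brunnian links are unknots, so $M_{(L,m)}$ inherits a marking from $M$.

\subsection{The case of three components}

\begin{lem}\label{three}
Let $L\subset M$ be a $3$--component Brunnian link and let $m\in\mathbf{Z}^3$. Then $M_{(L,m)}\approx_2M_P$ for some $Y_1$--forest $P$ contained in a ball.
\end{lem}

\begin{proof}
Lemma \ref{delta} and \eqref{local} give $M_{(L,m)}\cong(M_{(U,m)})_Q$, where $U$ is trivial and $Q$ is Borromean. Take disjoint balls $B_1,B_2,B_3$ around the disks of $U$, with $B_i$ containing the leaves that encircle $U_i$. The diffeomorphism \eqref{twist} carries $Q$ to a forest in $M$ in which each tree has one leaf in each $B_i$. This forest is null, so Remark \ref{free} applies to it.

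Consider one of its trees. By passing edges through leaves and edges, we arrange that it meets each $B_i$ only in its leaf and the end of the adjacent edge. A regular neighborhood of the union of this tree with $B_1\cup B_2\cup B_3$ is then a ball. Hence the trees can be isotoped, one at a time, into a fixed ball.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The case $n=2$ follows from Lemma \ref{three}. For $n\ge3$ we show, by induction on $n$ and for all $M$ at once, that
\begin{equation}\label{goal}
M_{(L,m)}\approx_{2n-2}M.
\end{equation}

Write $L=L'\cup O$, where $O$ is the last component, and $m=(m',m_{n+1})$. Let $E$ be the exterior of $O$ and put $k=2n-4\ge2$. A proper sublink of $L'$ forms a trivial link together with $O$, so it is trivial in $E$. Thus $L'$ is an $n$--component Brunnian link in $E$. We claim that
\begin{equation}\label{step}
E_{(L',m')}\approx_{k+1}E_F\mathbin{\sharp}\Sigma
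\end{equation}
for some null $Y_k$--forest $F\subset E$ and some closed $3$--manifold $\Sigma$.

\begin{itemize}
\item If $n\ge4$, the induction hypothesis gives $E_{(L',m')}\approx_kE$. By Lemma \ref{transfer}\,(2), the claim holds with $\Sigma=S^3$.
\item If $n=3$, Lemmas \ref{three} and \ref{transfer}\,(2) give $E_{(L',m')}\cong E_{P\cup F}$, where $P$ is a $Y_1$--forest in a ball and $F$ is a null $Y_2$--forest. Move $F$ out of this ball. By Lemma \ref{rules}\,(2), the crossings with $P$ preserve the $\approx_3$ class. So the claim holds with $\Sigma=S^3_P$.
\end{itemize}

By \eqref{fill} and \eqref{step}, for every integer $q$ we have
$$M_{(L,(m',q))}\approx_{k+1}E_F(q)\mathbin{\sharp}\Sigma .$$
By Proposition \ref{gain}\,(2), the $\approx_{k+1}$ class of the right-hand side does not depend on $q$. Compare $q=m_{n+1}$ with $q=0$. Since $L'$ is trivial in $M$, we obtain from \eqref{twist} that
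$$M_{(L,m)}\approx_{2n-3}M_{(L',m')}\cong M.$$
As $2n-3$ is odd and at least $3$, Proposition \ref{gain}\,(1) yields \eqref{goal}. In particular $M_{(L,m)}$ is $Y_{2n-2}$--equivalent to $M$, and the assertion on finite type invariants follows. \qed

\end{document}
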